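# A Short Proof for the Fredrickson–Andersen Model and the Noisy Majority Vote Process on Nonamenable Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short, self-contained proof of two theorems of D. De Gaspari (2025) on graphs of bounded degree with suitable expansion. The first is exponential convergence to equilibrium for the Fredrickson–Andersen $j$-spin facilitated model at high density. The second is non-ergodicity of the majority vote and consensus processes at small noise. Both follow from one deterministic fact: every zero lies in a connected space-time set of which a fixed fraction is noise. We prove this fact by a double count under edge expansion, and by an induction on pairs of points in the borderline cases. No Toom contours, decorated set systems or stochastic domination theorems are needed. The argument works under weaker hypotheses and covers the cases on hyperbolic lattices that the original paper left open.

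## 1 Introduction

The Fredrickson–Andersen model [FA84] is a basic example of a kinetically constrained model of glassy dynamics. Each vertex of a graph carries a spin in $\{0,1\}$, which is refreshed from a Bernoulli law provided that at least $j$ neighbours are in state 1. The stationary product measure is explicit, but the dynamics is not attractive, which makes convergence from other initial laws hard to prove. We refer to [HT24a] for a survey. On Euclidean lattices, Hartarsky and F. Toninelli [HT24b] proved exponential convergence for general constraints when the equilibrium density is close to 1. De Gaspari [DG25] obtained the corresponding result on graphs of bounded degree, under conditions relating $j$ to the expansion of the graph.

In the noisy majority vote process, each vertex follows the majority of its neighbours, except that with probability $\varepsilon$ it tosses a coin. The question is whether the initial opinion is remembered when $\varepsilon$ is small. On the $d$-regular tree, Bramson and Gray [BG21] answered it positively for $d\ge5$ in continuous time, and Ding and Huang [DH25] for $d\geq 3$ in discrete time. Earlier, McCann and Pippenger [MP12] had classified the regular tessellations, trees included, on which synchronous majority voting tolerates faults, with the help of Toom's theorem [Too80]. The second theorem of [DG25] gives non-ergodicity on general graphs under any one of four hypotheses.

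The proofs in [DG25] use history graphs, Toom cycles or Toom contours [SST22] according to the hypothesis. These are fed into the decorated set systems of [HT24b]. The Fredrickson–Andersen model further requires an auxiliary contact process, a coupling taken from [HT24b] and the Liggett–Schonmann–Stacey theorem. Here we prove both theorems from scratch with three short combinatorial lemmas and a union bound. The only facts we use without proof are the graphical construction, the stationarity of the product measure and the usual compactness argument for invariant measures.

Each step has a precursor. Lemma 4.3 is a variant of the count of history edges in [DG25, Lemma 4.5]. Organising that count by level sets in space lets it replace four separate hypotheses. Lemma 4.4 is a two-point version of Toom's argument, in the form given by Berman and Simon [BS88] and Gács [Gác21], and the splitting of the past into connected components comes from there. The change is that a function obeying the triangle inequality takes the place of their linear functionals, and a single walk takes the place of their spanning lemma and explanation tree. Lemma 5.1 is an elementary form of the chain argument of [HT24b, Section 9]. The idea of cutting time into blocks and confining disagreements to clusters of zeros is also from [HT24b].

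Section 2 defines the models and states the results. Section 3, which the later sections do not use, checks the hypotheses on hyperbolic lattices. Section 4 constructs connected sets rich in noise, and Section 5 turns them into a tail bound for clusters of zeros. Section 6 deduces the theorems.

## 2 Models and Results

Let $G=(V,E)$ be a connected infinite simple graph with maximum degree $\Delta<\infty$, and let $j\ge1$ be an integer. We write $x\sim y$ for adjacency and $\mathbb N=\{0,1,\dots\}$. For a configuration $\xi\in\Omega:=\{0,1\}^V$, set $c_x(\xi):=\sum_{y\sim x}\xi_y$. The constant configurations are $\mathbf 0$ and $\mathbf 1$, and $\mu_q:=\mathrm{Ber}(q)^{\otimes V}$. A superscript on a process indicates its initial configuration or law. A function on $\Omega$ is *local* if it depends only on the spins in a finite set $\operatorname{supp}f$.

Each $x\in V$ carries a rate one Poisson process $P_x$ on $[0,\infty)$, whose points are called *rings*. It also carries uniform variables $(U_x(t))_{t\in P_x}$ and $(L_x(t))_{t\in\mathbb N_{\ge1}}$ on $[0,1]$. All of these are independent of each other and of the initial configurations.

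### 2.1 Fredrickson–Andersen model and Bootstrap Percolation

**Definition 2.1** (FA-$j$f)**.** The *Fredrickson–Andersen $j$-spin facilitated model* with parameter $q\in[0,1]$ is the càdlàg process $\eta$ given by
$$
\eta_x(t)=\begin{cases}\mathbb 1\{U_x(t)\le q\}&\text{if }t\in P_x\text{ and }c_x(\eta(t^-))\ge j,\\ \eta_x(t^-)&\text{otherwise.}\end{cases}\tag{2.1}
$$

Since degrees are bounded, this graphical construction almost surely defines a unique process. Since $c_x(\xi)$ does not depend on $\xi_x$, the measure $\mu_q$ is reversible, and hence stationary. See [Lig05] for both facts.

**Definition 2.2** (BP with $\varepsilon$-noise)**.** *Bootstrap Percolation* $\omega$ with threshold $j$ evolves in discrete time. If $L_x(t)<\varepsilon$, then $\omega_x(t)=0$. Otherwise
$$\omega_x(t)=\max\big\{\omega_x(t-1),\,\mathbb 1\{c_x(\omega(t-1))\ge j\}\big\}.$$

### 2.2 Noisy Majority Vote and Consensus Processes

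**Definition 2.3** (NMVP)**.** The *Majority Vote Process* $\sigma$ with $\varepsilon$-noise evolves in discrete time. If $L_x(t)<\varepsilon$, then $\sigma_x(t)=\mathbb 1\{L_x(t)\ge\varepsilon/2\}$. Otherwise $\sigma_x(t)$ is the majority value of $(\sigma_y(t-1))_{y\sim x}$, with $\sigma_x(t)=\sigma_x(t-1)$ in case of a tie.

**Definition 2.4** ($j$-CP)**.** The *Consensus Process* $\chi$ with threshold $j$ and $\varepsilon$-noise evolves in discrete time. If $L_x(t)<\varepsilon$, then $\chi_x(t)=0$. Otherwise $\chi_x(t)=\mathbb 1\{c_x(\chi(t-1))\ge j\}$.

### 2.3 Results

The edge expansion constant is
$$
\Phi_E:=\inf\big\{|\partial_EA|/|A| : \emptyset\ne A\subset V\text{ finite}\big\},
$$
where $\partial_EA$ is the set of edges between $A$ and its complement. The vertex expansion constant $\Phi_V$ is defined in the same way with the outer vertex boundary. Thus $\Phi_V\le\Phi_E\le\Delta$.

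**Definition 2.5.** A *$j$-gauge* is a function $\rho\colon V\times V\to\mathbb R$, not necessarily symmetric or nonnegative, such that:

1. $\rho(x,x)=0$ and $\rho(x,z)\le\rho(x,y)+\rho(y,z)$ for all $x,y,z\in V$;
2. $M:=\sup\{\rho(x,y) : x\sim y\}$ is finite;
3. for all $x,y\in V$, at least $j$ neighbours $y'$ of $y$ satisfy $\rho(x,y')\ge\rho(x,y)+1$.

We call $j$ *$\omega$-admissible* if $j<\Phi_E+1$ or $G$ has a $j$-gauge. We call $j$ *$\chi$-admissible* if $j<\Phi_E+1$ or $G$ has a symmetric $j$-gauge.

Taking $x=y$ in item 3 shows that $M\ge1$.

**Theorem 2.6** (FA-$j$f – exponential convergence to equilibrium)**.** *Let $j$ be $\omega$-admissible. There exist $\varepsilon,c>0$ such that, for all $p,q\in[1-\varepsilon,1]$, all local $f$ and all $t\ge0$, the FA-$j$f model with parameter $q$ satisfies*
$$
\big|\mathbb E[f(\eta^{\mu_p}(t))]-\mu_q(f)\big|\le c^{-1}|\operatorname{supp}f|\,\|f\|_\infty\,e^{-ct}.
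$$

**Theorem 2.7** (NMVP and $j$-CP – non-ergodicity)**.** *Let $j$, respectively $\lfloor\Delta/2\rfloor+1$, be $\chi$-admissible. For all sufficiently small $\varepsilon$, the process $\chi$, respectively $\sigma$, has more than one invariant measure, and for all $x\in V$ and $t\in\mathbb N$,*
$$
\mathbb P[\chi^{\mathbf 1}_x(t)=0]\le\tfrac14,\qquad\text{respectively}\qquad\mathbb P[\sigma^{\mathbf 1}_x(t)=0]\le\tfrac14 .
$$

In [DG25, Theorems 2.6 and 2.7] these conclusions are proved for *good* values of $j$. There, $j$ is $\omega$-good if one of the following holds:

- (a) $j<\Phi_E+1$;
- (b) for some $r\in V$, every vertex $y$ has at least $j$ neighbours at distance $\operatorname{dist}(r,y)+1$ from $r$.

It is $\chi$-good if one of the following holds:

- (i) $2j<3\Phi_E-\Delta+2$;
- (ii) $G$ is bipartite and $j<\Phi_E+1$;
- (iii) $j<\Phi_V$;
- (iv) $G$ is the $d$-regular tree, $d\ge2$, and $j<d$.

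The next lemma shows that our statements contain those of [DG25]. From now on $\Xi$ stands for either $\omega$ or $\chi$.

**Lemma 2.8.** *Every $\Xi$-good $j$ is $\Xi$-admissible.*

*Proof.* Since $\Phi_V\le\Phi_E\le\Delta$, each of (a), (i), (ii) and (iii) implies $j<\Phi_E+1$. Under (b), the function $\rho(x,y)=\operatorname{dist}(r,y)-\operatorname{dist}(r,x)$ is a $j$-gauge. Under (iv), the graph distance is a symmetric $j$-gauge, because at least $d-1$ neighbours of $y$ are farther from $x$ than $y$ is. $\square$

We also recover [DG25, Proposition 2.9]. The *space-time graph* $G\boxtimes\mathbb N$ has vertex set $\mathscr V:=V\times\mathbb N$. Two distinct points $(x,t)$ and $(y,s)$ are adjacent when $|t-s|\le1$ and $\operatorname{dist}(x,y)\le1$. Connectedness and diameters of subsets of $\mathscr V$ refer to this graph. For $\mathscr Z\subset\mathscr V$, let $\mathscr C_z$ be the connected component of $z$ in $\mathscr Z$. If $z\notin\mathscr Z$, this set is empty and has diameter $-\infty$.

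**Proposition 2.9.** *Let $j$ be $\Xi$-admissible and $\mathscr Z=\{(x,t) : \Xi^{\mathbf 1}_x(t)=0\}$. There exists $c>0$ such that, for all sufficiently small $\varepsilon$, all $z\in\mathscr V$ and all $\ell\in\mathbb N$,*
$$\mathbb P[\operatorname{diam}(\mathscr C_z)\ge\ell]\le\varepsilon^{c(\ell+1)}.$$

## 3 Hyperbolic lattices: an application

For $d,f\ge3$ with $(d-2)(f-2)>4$, let $H(d,f)$ be the graph of the tiling of the hyperbolic plane by regular $f$-gons, $d$ of which meet at each vertex. The theorems can only hold in the range
$$
j\le d-k,\qquad\text{where }k:=3\text{ if }f=3\text{ and }k:=2\text{ if }f\ge4.\tag{3.1}
$$
Indeed, for larger $j$ there are finite sets of zeros that never disappear [STBT10], see also [DG25, Section 3].

**Proposition 3.1.** *In the whole range (3.1), a multiple of the hyperbolic distance $h$ is a symmetric $j$-gauge on $H(d,f)$.*

*Proof.* The edge length $a$ satisfies $\cosh(a/2)=\cos(\pi/f)/\sin(\pi/d)$. We claim that
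$$\tau:=\max\{0,\cos(k\pi/d)\}<\tanh(a/2).$$
This is clear if $d\le2k$. If $d>2k$, it is equivalent to $\cosh(a/2)\sin(k\pi/d)>1$. For $f=3$ the left-hand side equals $\frac12+\cos(2\pi/d)$, with $d\ge7$. For $f\ge4$ it equals $2\cos(\pi/f)\cos(\pi/d)$, with $d\ge5$. Both exceed 1. The claim gives $\lambda:=\cosh a-\tau\sinh a>1$.

Fix vertices $x$ and $y$. The $d$ edges at $y$ are equally spaced. Hence at least $d-k$ of them make an angle $\theta\ge k\pi/d$ with the direction from $y$ to $x$, which we choose arbitrarily if $x=y$. If $y'$ is the other end of such an edge, the hyperbolic law of cosines gives
$$
\begin{aligned}
\cosh h(x,y')&=\cosh h(x,y)\cosh a-\sinh h(x,y)\sinh a\cos\theta\\
&\ge\lambda\cosh h(x,y)\ \ge\ \cosh\big(h(x,y)+\log\lambda\big).
\end{aligned}
$$
So $h/\log\lambda$ is a symmetric $j$-gauge. $\square$

Thus Theorem 2.6 holds throughout (3.1), including the case $f=3$, $j=d-3$ left open in [DG25]. So does Theorem 2.7 for the Consensus Process, as conjectured there. For the Majority Vote Process we obtain non-ergodicity on every $H(d,f)$ with $d\ge5$, a case already covered by [MP12].

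## 4 Finding the noise

This section is deterministic. It uses only the following property of a set $\mathscr Z$ of zeros and a set $\mathscr N$ of noise points.

**Definition 4.1.** A pair $(\mathscr Z,\mathscr N)$ of subsets of $\mathscr V$ is a *$\chi$-pattern* if every $(x,t)\in\mathscr Z\setminus\mathscr N$ has $t\ge1$ and
$$
|\{y\sim x : (y,t-1)\in\mathscr Z\}|\ge\deg(x)-j+1.\tag{4.1}
$$
It is an *$\omega$-pattern* if, in addition, $(x,t-1)\in\mathscr Z$ for every such point.

The *parents* of $(x,t)\in\mathscr Z\setminus\mathscr N$ are the points $(y,t-1)\in\mathscr Z$ with $\operatorname{dist}(x,y)\le1$. Points of $\mathscr N$ have no parents. A set $\mathscr U\subset\mathscr Z$ is *$\alpha$-dense* if it is finite, connected and satisfies $|\mathscr U\cap\mathscr N|\ge\alpha|\mathscr U|$.

**Proposition 4.2.** *Let $j$ be $\Xi$-admissible. There exists $\alpha=\alpha(G,j)>0$ such that, in every $\Xi$-pattern, each point of $\mathscr Z$ lies in an $\alpha$-dense set.*

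Every $\omega$-pattern is a $\chi$-pattern, so the proposition follows from the next two lemmas.

### 4.1 Edge expansion

**Lemma 4.3.** *Let $j<\Phi_E+1$ and $\alpha=(\Phi_E-j+1)/\Delta$. In a $\chi$-pattern, each $z\in\mathscr Z$ lies in an $\alpha$-dense set.*

*Proof.* Let $\mathscr U$ consist of $z$, its parents, their parents, and so on. This set is finite and connected. Put
$$n_x:=|\{t : (x,t)\in\mathscr U\}|,\qquad A_k:=\{x\in V : n_x\ge k\}.$$
We count the triples $(x,y,t)$ with $x\sim y$ and $(x,t),(y,t-1)\in\mathscr U$. Inequality (4.1) bounds their number from below. On the other hand, each ordered pair $(x,y)$ occurs in at most $\min\{n_x,n_y\}$ triples. Therefore
$$
\begin{aligned}
\sum_{(x,t)\in\mathscr U\setminus\mathscr N}(\deg(x)-j+1)&\le\sum_{x\in V}\sum_{y\sim x}\min\{n_x,n_y\}=\sum_{k\ge1}\Big(\sum_{x\in A_k}\deg(x)-|\partial_EA_k|\Big)\\
&\le\sum_{k\ge1}\sum_{x\in A_k}(\deg(x)-\Phi_E)=\sum_{(x,t)\in\mathscr U}(\deg(x)-\Phi_E).
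\end{aligned}
$$
Rearranging gives
$$(\Phi_E-j+1)|\mathscr U|\le\sum_{(x,t)\in\mathscr U\cap\mathscr N}(\deg(x)-j+1)\le\Delta\,|\mathscr U\cap\mathscr N|.\qquad\square$$

### 4.2 Two-point argument

When only a gauge is available, the set of all ancestors may contain too little noise. Instead we follow two points backwards in time while moving them apart. The gauge between them grows at each step, and we charge this growth to noise points.

**Lemma 4.4.** *Let $\rho$ be a $j$-gauge and $K:=4M+2$. Let $(\mathscr Z,\mathscr N)$ be an $\omega$-pattern, or a $\chi$-pattern if $\rho$ is symmetric. Then each point of $\mathscr Z$ lies in a $(1/K)$-dense set.*

*Proof.* Extend $\rho$ to $\mathscr V$ by ignoring the time coordinates. We first show that any $u=(x,t)$ and $v=(y,t)$ in $\mathscr Z\setminus\mathscr N$, possibly equal, have parents $u'$ and $v'$ with
$$
\rho(u',v')\ge\rho(u,v)+1.\tag{4.2}
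$$
At least $j$ neighbours $y'$ of $y$ satisfy $\rho(x,y')\ge\rho(x,y)+1$, and at least $\deg(y)-j+1$ satisfy $(y',t-1)\in\mathscr Z$. So some $y'$ satisfies both, and we take $v'=(y',t-1)$. In an $\omega$-pattern we take $u'=(x,t-1)$. If $\rho$ is symmetric, the same reasoning applied to the neighbours of $x$ gives a parent $u'=(x',t-1)$ with $\rho(x',y')\ge\rho(x,y')+1$. In both cases (4.2) holds.

Let $\mathscr H_t$ be the undirected graph on the points of $\mathscr Z$ of time at most $t$, in which each point is joined to its parents. We prove the following by induction on $t$.

> **Claim.** If $u,v$ have time $t$ and lie in the same component of $\mathscr H_t$, then this component contains a finite connected set $\mathscr U\ni u,v$ such that
> $$|\mathscr U|-1+2\rho(u,v)\le K\big(|\mathscr U\cap\mathscr N|-1\big).\tag{4.3}$$

Taking $u=v$ gives $|\mathscr U|\le K|\mathscr U\cap\mathscr N|$, which is the lemma.

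A noise point of time $t$ is isolated in $\mathscr H_t$. So if $u$ or $v$ lies in $\mathscr N$, then $u=v$, and $\mathscr U=\{u\}$ satisfies (4.3). This covers the case $t=0$.

Otherwise, choose $u',v'$ as in (4.2). Among the walks from $u'$ to $v'$ in $\mathscr H_t$, take one with the fewest visits to time $t$, and call these visits $w_1,\dots,w_{m-1}$. They cut the walk into $m\ge1$ pieces lying in $\mathscr H_{t-1}$. The $i$-th piece runs from a point $u_i$ to a point $v_i$, both of time $t-1$. Here $u_1=u'$, $v_m=v'$, and both $v_i$ and $u_{i+1}$ are parents of $w_i$.

The pieces lie in distinct components of $\mathscr H_{t-1}$, since otherwise we could bypass some $w_i$. The induction hypothesis therefore gives pairwise disjoint sets $\mathscr U_i\ni u_i,v_i$ satisfying (4.3). The set
$$\mathscr U:=\{u,v,w_1,\dots,w_{m-1}\}\cup\mathscr U_1\cup\dots\cup\mathscr U_m$$
is connected and lies in the component of $u$ in $\mathscr H_t$. Counting its points gives
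$$|\mathscr U|-1\le\sum_{i=1}^m(|\mathscr U_i|-1)+2m.$$
Since $\rho(v_i,u_{i+1})\le\rho(v_i,w_i)+\rho(w_i,u_{i+1})\le2M$, inequality (4.2) and the triangle inequality give
$$\rho(u,v)\le\sum_{i=1}^m\rho(u_i,v_i)+2M(m-1)-1.$$
Add twice the second bound to the first, and apply (4.3) to each $\mathscr U_i$:
$$
|\mathscr U|-1+2\rho(u,v)\le K\sum_{i=1}^m\big(|\mathscr U_i\cap\mathscr N|-1\big)+(4M+2)(m-1).
$$
The $\mathscr U_i$ are disjoint and $K=4M+2$, so the right-hand side is at most $K(|\mathscr U\cap\mathscr N|-1)$. $\square$

## 5 Clusters of zeros

**Lemma 5.1.** *Suppose that each point of $\mathscr Z$ lies in an $\alpha$-dense set. Then any two points $z,z'$ of the same connected component of $\mathscr Z$ lie in a common $(\alpha/2)$-dense set.*

*Proof.* Covering each point of a path from $z$ to $z'$, we obtain $\alpha$-dense sets $\mathscr U_1\ni z,\dots,\mathscr U_m\ni z'$ such that every $\mathscr U_i\cup\mathscr U_{i+1}$ is connected. Take such a sequence with $m$ minimal. If $k\ge i+2$, then $\mathscr U_i\cap\mathscr U_k=\emptyset$, since otherwise the sets in between could be deleted. So each point lies in at most two of the sets. Their union $\mathscr U$ is connected, and
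$$2|\mathscr U\cap\mathscr N|\ge\sum_i|\mathscr U_i\cap\mathscr N|\ge\alpha\sum_i|\mathscr U_i|\ge\alpha|\mathscr U|.\qquad\square$$

**Proposition 5.2.** *Let $j$ be $\Xi$-admissible. There exist $c_0>0$ and $\kappa_0\in(0,1)$, depending only on $G$ and $j$, with the following property. Let $\kappa\in[0,\kappa_0]$, and let $(\mathscr Z,\mathscr N)$ be a random $\Xi$-pattern such that*
$$\mathbb P[\mathscr S\subset\mathscr N]\le\kappa^{|\mathscr S|}\quad\text{for every finite nonempty }\mathscr S\subset\mathscr V.\tag{5.1}$$
*Then, for all $z\in\mathscr V$ and $\ell\in\mathbb N$,*
$$\mathbb P[\operatorname{diam}(\mathscr C_z)\ge\ell]\le\kappa^{c_0(\ell+1)}.$$

*Proof.* Let $\alpha$ be given by Proposition 4.2. If $\operatorname{diam}(\mathscr C_z)\ge\ell$, then $\mathscr C_z$ contains a point at distance at least $\ell/2$ from $z$. By Lemma 5.1, $z$ then lies in an $(\alpha/2)$-dense set of some size $m\ge(\ell+1)/2$.

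Degrees in $G\boxtimes\mathbb N$ are at most $D:=3\Delta+2$. A connected set of size $m$ containing $z$ is the range of a walk of $2(m-1)$ steps from $z$ around a spanning tree, so there are at most $D^{2m}$ such sets. By (5.1) and a union bound over subsets, each of them contains at least $\alpha m/2$ noise points with probability at most $2^m\kappa^{\alpha m/2}$.

Choose $\kappa_0$ so that $2D^2\kappa_0^{\alpha/4}=1/2$. Then
$$
\mathbb P[\operatorname{diam}(\mathscr C_z)\ge\ell]\le\sum_{m\ge(\ell+1)/2}\big(2D^2\kappa^{\alpha/2}\big)^m\le\sum_{m\ge(\ell+1)/2}2^{-m}\kappa^{\alpha m/4}\le\kappa^{\alpha(\ell+1)/8}.\qquad\square
$$

## 6 Proofs of the main results

*Proof of Proposition 2.9.* Let $\mathscr N=\{(x,t) : t\ge1,\ L_x(t)<\varepsilon\}$. The set $\mathscr Z$ has no point of time 0, so Definitions 2.2 and 2.4 show that $(\mathscr Z,\mathscr N)$ is a $\Xi$-pattern. Condition (5.1) holds with $\kappa=\varepsilon$, and Proposition 5.2 applies. $\square$

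*Proof of Theorem 2.7.* Keep the same set $\mathscr N$. With the zeros of $\chi^{\mathbf 1}$ it forms a $\chi$-pattern. With the zeros of $\sigma^{\mathbf 1}$ it forms a $\chi$-pattern for $j=\lfloor\Delta/2\rfloor+1$. Indeed, if $\sigma^{\mathbf 1}_x(t)=0$ and $(x,t)\notin\mathscr N$, then $t\geq1$ and $c_x(\sigma^{\mathbf 1}(t-1))\le\deg(x)/2<j$. In both cases, Proposition 5.2 with $\ell=0$ bounds the probability of a zero at $(x,t)$ by $\varepsilon^{c_0}$. This is at most $1/4$ for small $\varepsilon$.

Both processes are Feller on the compact space $\Omega$. Hence the time averages of their laws, started from $\mathbf 1$, have a weak limit point $\nu$, and $\nu$ is invariant. It satisfies $\nu(\xi_x=0)\le1/4$ for every $x$. For $\chi$, the point mass at $\mathbf 0$ is a second invariant measure. For $\sigma$, exchanging 0 and 1 maps $\nu$ to an invariant measure that gives $\{\xi_x=0\}$ probability at least $3/4$. $\square$

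*Proof of Theorem 2.6.* Let $c_0,\kappa_0$ be given by Proposition 5.2 for $\Xi=\omega$. Fix $T\ge2$ with $e^{-T}\le\kappa_0^2/2$, set $\varepsilon:=\kappa_0^2/(4T)$, and let $p,q\in[1-\varepsilon,1]$. Run $\eta:=\eta^{\mu_p}$ and $\eta':=\eta^{\mu_q}$ from independent initial configurations, with the same rings and the same variables $U_x$.

Call a ring $s\in P_x$ *bad* if $U_x(s)>q$. Bad rings occur at each vertex at rate $1-q\le\varepsilon$, and a spin can go from 1 to 0 only at a bad ring. Let $I_n:=[nT,(n+1)T)$. Almost surely no ring falls on a multiple of $T$. Define
$$\mathscr Z:=\{(x,n)\in\mathscr V : \eta_x(s)\eta'_x(s)=0\text{ for some }s\in I_n\},$$
and let $\mathscr N$ consist of the following points:

- $(x,0)$, if $\eta_x(0)\eta'_x(0)=0$ or $x$ has a bad ring in $I_0$;
- $(x,n)$ with $n\ge1$, if $x$ has no ring in $I_{n-1}$ or has a bad ring in $I_{n-1}\cup I_n$.

*Step 1: $(\mathscr Z,\mathscr N)$ is an $\omega$-pattern.* Every point of $\mathscr Z$ of time 0 lies in $\mathscr N$. Let $(x,n)\in\mathscr Z\setminus\mathscr N$, so that $n\ge1$. Suppose that $\eta_x$ vanishes somewhere in $I_n$; the case of $\eta'$ is identical.

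There is no bad ring at $x$ in $I_{n-1}\cup I_n$, so $\eta_x$ is nondecreasing there and vanishes on all of $I_{n-1}$. In particular $(x,n-1)\in\mathscr Z$. Moreover, $x$ has a ring $s$ in the interior of $I_{n-1}$. This ring is not bad, yet $\eta_x(s)=0$, so (2.1) forces $c_x(\eta(s^-))<j$. Thus at least $\deg(x)-j+1$ neighbours $y$ of $x$ are in state 0 just before $s$, and each of them has $(y,n-1)\in\mathscr Z$.

*Step 2: (5.1) holds with $\kappa=\kappa_0$.* A point of time 0 is in $\mathscr N$ with probability at most $(2+T)\varepsilon$, and any other point with probability at most $e^{-T}+2T\varepsilon$. Both bounds are at most $\kappa_0^2$. These events are independent over points whose times have the same parity. Every finite $\mathscr S$ contains at least $|\mathscr S|/2$ points of one parity, so $\mathbb P[\mathscr S\subset\mathscr N]\le\kappa_0^{|\mathscr S|}$.

*Step 3: if $\eta_o(t)\ne\eta'_o(t)$ and $t\in I_n$, then $\operatorname{diam}(\mathscr C_{(o,n)})\ge n$.* Any disagreement at a vertex $x$ at time $s$ puts $(x,\lfloor s/T\rfloor)$ in $\mathscr Z$. In particular $\mathscr C:=\mathscr C_{(o,n)}$ is nonempty. Suppose that its diameter is less than $n$. Then $\mathscr C$ is finite and has no point of time 0.

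Among the pairs $(x,s)$ with $(x,\lfloor s/T\rfloor)\in\mathscr C$ and $\eta_x(s)\ne\eta'_x(s)$, choose one with $s$ minimal. This is possible because $\mathscr C$ is finite and each spin is a right-continuous step function. Note that $s\ge T>0$.

If $\eta(s^-)$ and $\eta'(s^-)$ agreed at $x$ and at all its neighbours, then (2.1) would give $\eta_x(s)=\eta'_x(s)$. So there are a vertex $y$ with $\operatorname{dist}(x,y)\le1$ and a time $s'\in(s-T,s)$ such that $\eta_y(s')\ne\eta'_y(s')$. The point $(y,\lfloor s'/T\rfloor)$ lies in $\mathscr Z$ and is equal or adjacent to $(x,\lfloor s/T\rfloor)$. It therefore lies in $\mathscr C$, which contradicts the minimality of $s$.

*Conclusion.* By the three steps and Proposition 5.2, for all $o\in V$ and $t\ge0$,
$$\mathbb P[\eta_o(t)\ne\eta'_o(t)]\le\kappa_0^{c_0(\lfloor t/T\rfloor+1)}\le\kappa_0^{c_0t/T}.$$
Since $\eta'(t)$ has law $\mu_q$,
$$
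\big|\mathbb E[f(\eta(t))]-\mu_q(f)\big|\le2\|f\|_\infty\sum_{o\in\operatorname{supp}f}\mathbb P[\eta_o(t)\ne\eta'_o(t)]\le2\,|\operatorname{supp}f|\,\|f\|_\infty\,\kappa_0^{c_0t/T}.
$$
The theorem follows with $c=\min\{1/2,\ c_0T^{-1}\log(1/\kappa_0)\}$. $\square$
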